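# A short proof of the O(1/k) convergence of stability thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Rubinstein and Tian proved that $\delta_k=\delta+O(1/k)$ for a big line bundle on a klt variety, and extended this to their thresholds $\delta_{k,m}$, assuming that a divisorial minimizer exists. Peng removed the assumption using results from the minimal model program. We give a short proof of the unconditional theorem that uses neither convex geometry nor minimizing valuations. It rests on one counting lemma, which places the volume of a divisor between the dimensions of two spaces of sections. The resulting estimate is uniform over all divisorial valuations.

## 1. Introduction

### The theorem

Let $(X,B)$ be a complex projective klt pair of dimension $n\ge1$, and let $L$ be a big Cartier divisor on $X$. The setting of [JRT] is the case $B=0$.

The letter $E$ denotes a prime divisor on some projective resolution $\pi:Y\to X$. Its log discrepancy is
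$$A(E)=1+\operatorname{coeff}_E\big(K_Y-\pi^*(K_X+B)\big)>0,$$
and $\operatorname{lct}(D)=\inf_E A(E)/\operatorname{ord}_E(D)$. We usually omit $\pi^*$ from the notation.

Put $d_k=h^0(X,kL)$. For $k\ge1$ and $1\le m\le d_k$, set
$$\delta_{k,m}=\inf\ km\operatorname{lct}\big(\operatorname{div}s_1+\dots+\operatorname{div}s_m\big),$$
where the infimum is over linearly independent $s_1,\dots,s_m\in H^0(X,kL)$. The extreme cases are $\alpha_k=\delta_{k,1}$ and $\delta_k=\delta_{k,d_k}$. One sets $\alpha=\inf_k\alpha_k$ and $\delta=\lim_k\delta_k$. The existence of this limit is reproved below.

**Theorem 1.** *There are a function $\delta(\cdot):[0,1]\to(0,\infty)$ and a constant $C$, depending only on $(X,B,L)$, with the following properties.*

1. *If $m_k/d_k\to\tau\in[0,1]$, then $\delta_{k,m_k}\to\delta(\tau)$. Moreover $\delta(0)=\alpha$ and $\delta(1)=\delta$.*
2. *For $1\le m\le d_k$ and $0<\tau\le1$,*
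$$\Big(1-\frac Ck\Big)\min\Big\{\frac m{\tau d_k},1\Big\}\,\delta(\tau)\ \le\ \delta_{k,m}\ \le\ \Big(1+\frac Ck\Big)\max\Big\{\frac m{\tau d_k},1\Big\}\,\delta(\tau).$$
3. *For $1\le m\le d_k$, we have $\alpha\le\delta_{k,m}\le\alpha+n\alpha\,(m/d_k)^{1/n}+C/k$.*
4. *Whenever $d_k>0$, we have $|\delta_k-\delta|\le C/k$ and $0\le\alpha_k-\alpha\le C/k$.*

This contains the main results of Jin–Rubinstein–Tian [JRT, Theorems 1.2, 1.5 and 1.7], without their hypothesis on minimizers. Their lower bound for $\tau=0$ follows from part 3.

### Previous results

Blum and Jonsson [BJ] proved that $\lim\delta_k$ exists. They also proved $\alpha_k=\alpha+O(1/k)$ for ample $L$.

Jin, Rubinstein and Tian [JRT] introduced $\delta_{k,m}$ and proved part 1 and the lower bound in part 2. Assuming that the relevant threshold is computed by a divisorial valuation, they proved the upper bound in part 2, and hence $\delta_k=\delta+O(1/k)$. Under the same assumption for $\alpha$ they obtained $\alpha_k=\alpha+O(k^{-1/n})$. Their proof uses filtered Okounkov bodies, the Boucksom–Chen theorem, uniform lattice point estimates, a "rooftop" body, and separate cone estimates for $\tau=0$.

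The best previous result is due to Peng [P]. He removed the divisorial hypothesis, treated pairs, and proved both estimates in part 4. He first shows that a quasi-monomial minimizer exists (on this, see also [QM]). That step uses Xu's theorem [X], and through it the boundedness of complements. He then constructs Okounkov bodies adapted to the minimizer and applies the method of [JRT].

Peng remarks in his introduction that a more direct approach would be to bound the error in the $S$-invariant uniformly over all divisorial valuations, and that he had not succeeded in doing so.

### What is new

We carry out this direct approach. Define
$$S_{k,m}(E)=\frac1{km}\max\sum_{i=1}^m\operatorname{ord}_E(s_i),$$
where the maximum is over linearly independent $s_1,\dots,s_m\in H^0(X,kL)$. Exchanging two infima gives
$$\delta_{k,m}=\inf_E\frac{A(E)}{S_{k,m}(E)}.$$
Put $\varphi_E(t)=\operatorname{vol}(L-tE)/\operatorname{vol}(L)$ and
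$$S_\tau(E)=\int_0^\infty\min\Big\{1,\frac{\varphi_E(t)}\tau\Big\}\,dt\quad(0<\tau\le1),\qquad S_0(E)=\sup\{t:\varphi_E(t)>0\}.$$
The function in Theorem 1 is
$$\delta(\tau):=\inf_E\frac{A(E)}{S_\tau(E)}.$$

**Theorem 2.** *There is a constant $C=C(X,B,L)$ such that, for all $E$, all $k$ and all $1\le m\le d_k$,*
$$\big|S_{k,m}(E)-S_{m/d_k}(E)\big|\le\frac{C\,A(E)}k\qquad\text{and}\qquad\big|\delta_{k,m}-\delta(m/d_k)\big|\le\frac Ck.$$

An upper bound for $S_{k,m}(E)$ that is uniform in $E$ appears in [JRT, §4], with a constant depending on $\tau$. An error term of the form $CA(E)/k$ appears in [BJ, §5], for ample $L$ and a modified $S$-invariant. To my knowledge, the uniform lower bound for $S_{k,m}(E)$ itself, for all $m$, is new. The main contribution is the short proof. The rates in Theorem 1 are not claimed as new.

The idea is to compare a divisor with its multiples. Taking $q$-th powers and multiplying by monomials produces $q^n$ sections from each section. In characteristic $p$, the trace of Frobenius reverses this process for $q=p$. The reverse step costs one canonical divisor, which accounts for the term $A(E)/k$.

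Both devices are classical. Counting sections by leading exponents goes back to Okounkov [O]; see also [LM]. Frobenius is a familiar substitute for multiplier ideals and vanishing theorems; see [HH] and [CHMS]. A related Frobenius bound for volumes, in terms of Hilbert functions of fat points, appears in [FD]. No result from these papers is used.

### Standard facts used

We use resolution of singularities, spreading out over a finitely generated $\mathbb Z$-algebra, Serre duality, upper semicontinuity of $h^0$ [H, III.7 and III.12.8], and the following three facts.

**(F1) Volumes** [L, §2.2.C and Example 11.4.7]. For an integral divisor $D$, one has $\operatorname{vol}(D)=\lim_q n!\,h^0(qD)/q^n$. The volume is invariant under birational pullback and extends continuously to real classes. It is homogeneous of degree $n$ and positive exactly on big classes. It does not decrease when a pseudoeffective class is added.

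**(F2) Kodaira's lemma** [L, §2.2.A]. If $D$ and $N$ are Cartier and $D$ is big, then $h^0(rD-N)>0$ for all large $r$.

**(F3) $\alpha>0$.** We recall the reason. On a log resolution $\mu:X'\to X$, the klt condition gives $A(E)\ge\varepsilon A_{X'}(E)$ for all $E$, with a fixed $\varepsilon>0$. On the smooth variety $X'$, the log canonical threshold of a divisor is at least the inverse of its maximal multiplicity [L, Proposition 9.5.13]. That multiplicity is at most the degree of the divisor in a fixed projective embedding. Hence $\alpha\ge\varepsilon/\deg\mu^*L$.

## 2. The counting lemma

We regard $H^0(D)$ as a space of rational functions. When convenient, we regard $H^0(K_Y+D)$ as a space of rational $n$-forms.

**Lemma 3.** *Let $Y$ be a smooth complex projective variety of dimension $n$. Let $H$ be an effective divisor such that $H^0(H)$ contains algebraically independent functions $x_1,\dots,x_n$. Then for every integral divisor $D$ on $Y$,*
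$$h^0(D)\le\frac{\operatorname{vol}(D+nH)}{n!}\qquad\text{and}\qquad\frac{\operatorname{vol}(D)}{n!}\le h^0(K_Y+D+nH).$$

*Proof.* Put $I_q=\{0,\dots,q-1\}^n$. For $a\in I_q$, the monomial $x^a$ lies in $H^0(qnH)$. Since the characteristic is zero, $dx_1\wedge\dots\wedge dx_n\ne0$.

**Step 1: the first inequality.** Choose a general point of $Y$. After subtracting constants, the $x_i$ are local coordinates there, and elements of $H^0(D)$ are power series in them. Let $\nu(f)\in\mathbb N^n$ be the lexicographically smallest exponent occurring in a nonzero series $f$.

By Gaussian elimination, $H^0(D)$ has a basis $(f_j)$ with distinct values $\nu(f_j)$. The functions $x^af_j^q$, for $a\in I_q$, lie in $H^0(q(D+nH))$. Their smallest exponents $a+q\nu(f_j)$ are distinct, so they are linearly independent. Hence
$$q^n\,h^0(D)\le h^0\big(q(D+nH)\big).$$
Divide by $q^n$ and let $q\to\infty$.

**Step 2: a reverse inequality in characteristic $p$.** In this step only, let $Y$ be a smooth projective variety over an algebraically closed field $\kappa$ of characteristic $p$. Assume that $H\ge0$, that $x_i\in H^0(H)$, and that $dx_1\wedge\dots\wedge dx_n\neq0$. We claim that
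$$h^0(K_Y+pD)\le p^n\,h^0(K_Y+D+nH).\tag{1}$$

Let $F$ be the absolute Frobenius of $Y$. We have $H^n(F_*\omega_Y)=H^n(\omega_Y)\ne0$, so Serre duality gives a nonzero homomorphism $T:F_*\omega_Y\to\omega_Y$. Concretely, $T$ is a nonzero additive operator on rational $n$-forms. It preserves regularity on every open set and satisfies
$$T(g^p\eta)=g\,T(\eta)\qquad\text{for all }g\in\kappa(Y).\tag{2}$$
Taking for $g$ a local equation of a divisor $M$, we see that $T$ maps $H^0(K_Y+pM)$ into $H^0(K_Y+M)$. With $M=D+nH$, we obtain an additive map
$$\Phi:H^0(K_Y+pD)\longrightarrow H^0(K_Y+D+nH)^{\oplus p^n},\qquad \eta\longmapsto\big(T(x^a\eta)\big)_{a\in I_p}.$$

We show that $\Phi$ is injective. Because $dx_1\wedge\dots\wedge dx_n\ne0$, the field $\kappa(Y)$ is separable algebraic over $\kappa(x_1,\dots,x_n)$. It is therefore both separable and purely inseparable over $\kappa(Y)^p(x_1,\dots,x_n)$, so it equals that field. Thus every $g\in\kappa(Y)$ can be written as $g=\sum_{a\in I_p}g_a^p\,x^a$. If $\Phi(\eta)=0$, then
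$$T(g\eta)=\sum_a g_a\,T(x^a\eta)=0\qquad\text{for every }g\in\kappa(Y).$$
The rational $n$-forms have dimension one over $\kappa(Y)$, and $T\neq0$. Hence $\eta=0$.

By (2), $\sum u_i\Phi(\eta_i)=\Phi(\sum u_i^p\eta_i)$ for $u_i\in\kappa$. So $\Phi$ preserves linear independence, which proves (1).

**Step 3: the second inequality.** Return to the complex variety $Y$. Spread out $Y$, $D$, $H$ and the $x_i$ over a finitely generated $\mathbb Z$-algebra $R\subset\mathbb C$. After inverting one nonzero element of $R$, we may assume that:

- the family is smooth and projective;
- its geometric fibres are integral and satisfy $H\ge0$, $x_i\in H^0(H)$ and $dx_1\wedge\dots\wedge dx_n\ne0$;
- the single number $h^0(K+D+nH)$ is the same on all fibres.

Now fix $R$. For all but finitely many primes $p$, there is a geometric fibre $Y_p$ of characteristic $p$. Upper semicontinuity applies to $K+pD$ for every $p$, with no further change of $R$. Together with (1), it gives
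$$h^0(Y,K+pD)\le h^0(Y_p,K+pD)\le p^nh^0(Y_p,K+D+nH)=p^nh^0(Y,K+D+nH).$$

If $D$ is not big, the second inequality of the lemma is trivial. Otherwise (F2) gives an $r$ with $h^0(K_Y+rD)>0$. Then, for all large primes $p$,
$$h^0\big((p-r)D\big)\le h^0(K_Y+pD)\le p^n\,h^0(K_Y+D+nH).$$
Divide by $p^n$ and let $p\to\infty$. ∎

The primes allowed in Step 3 depend on $Y$ and $D$, but this dependence disappears in the limit. We can therefore apply the lemma on every resolution of $X$, with the same $H$.

## 3. Sections vanishing along a divisor

For $\lambda\in\mathbb R$, put
$$h_E(k,\lambda)=\dim\{s\in H^0(X,kL):\operatorname{ord}_E(s)\ge\lambda\}.$$
This equals $d_k$ when $\lambda\le0$.

**Lemma 4.** *There is an integer $c=c(X,B,L)\ge1$ such that, for all $E$, all integers $k>c$ and all real $\lambda\ge0$,*
$$h_E(k,\lambda)\le\frac{\operatorname{vol}\big((k+c)L-\lambda E\big)}{n!},\qquad h_E\big(k,\lambda-A(E)\big)\ge\frac{\operatorname{vol}\big((k-c)L-\lambda E\big)}{n!}.$$

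*Proof.* Fix an effective very ample divisor $H$ on $X$. Its pullback to any resolution satisfies the hypothesis of Lemma 3. Fix a nonzero rational $n$-form, and use it to define $K_X$ and every $K_Y$, so that $\pi_*K_Y=K_X$.

Choose an effective Cartier divisor $G_0\ge K_X+B$. Applying (F2) with $N=nH+G_0$, we find $c\geq 1$ and a Cartier divisor $G$ such that
$$cL\sim nH+G,\qquad G\ge0,\qquad G\ge K_X+B.$$
These choices do not depend on $E$.

Let $E$ lie on the resolution $Y$. Since $X$ is normal, Lemma 3 gives
$$h_E(k,\lambda)=h^0\big(Y,kL-\lceil\lambda\rceil E\big)\le\frac{\operatorname{vol}(kL+nH-\lceil\lambda\rceil E)}{n!}\le\frac{\operatorname{vol}((k+c)L-\lambda E)}{n!}.$$

For the second inequality, put $M=(k-c)L+nH$, so that $M+G\sim kL$. Apply Lemma 3 to $D=(k-c)L-\lfloor\lambda\rfloor E$. This gives
$$\frac{\operatorname{vol}((k-c)L-\lambda E)}{n!}\le\frac{\operatorname{vol}(D)}{n!}\le\dim W,\qquad W:=H^0\big(Y,K_Y+M-\lfloor\lambda\rfloor E\big).$$
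View $W$ as a space of rational functions, and let $0\ne f\in W$. Pushing forward to $X$ gives $\operatorname{div}_X(f)+K_X+M\ge0$. Since $G\ge K_X$, we have $f\in H^0(X,M+G)\cong H^0(X,kL)$. The order of this section along $E$ is
$$\begin{aligned}\operatorname{ord}_E\big(\operatorname{div}f+M+G\big)&\ge\lfloor\lambda\rfloor-\operatorname{coeff}_E(K_Y)+\operatorname{ord}_E(K_X+B)\\&=\lfloor\lambda\rfloor+1-A(E)\ >\ \lambda-A(E).\end{aligned}$$
Here we used that $G-(K_X+B)$ is effective and $\mathbb Q$-Cartier. Hence $\dim W\le h_E(k,\lambda-A(E))$. ∎

Taking $\lambda=0$, we obtain
$$\frac{\operatorname{vol}(L)}{n!}(k-c)^n\le d_k\le\frac{\operatorname{vol}(L)}{n!}(k+c)^n\qquad(k>c).\tag{3}$$

## 4. Proofs of the theorems

### Elementary properties of $\delta(\tau)$

A nonzero section $s$ of $kL$ shows that $L-\frac{\operatorname{ord}_E(s)}kE$ is pseudoeffective. Conversely, if $t\geq 0$ is rational and $L-tE$ is big, then some multiple of $L-tE$ has a nonzero section. Therefore $S_0(E)=\sup_kS_{k,1}(E)$. It follows that
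$$\delta(0)=\alpha,\qquad 0\le S_{k,m}(E),\ S_\tau(E)\le S_0(E)\le A(E)/\alpha.\tag{4}$$

By its definition, $S_\tau$ is nonincreasing in $\tau$, while $\tau S_\tau=\int_0^\infty\min\{\tau,\varphi_E\}\,dt$ is nondecreasing. So for $\sigma,\tau\in(0,1]$,
$$\min\{\sigma/\tau,1\}\,\delta(\tau)\le\delta(\sigma)\le\max\{\sigma/\tau,1\}\,\delta(\tau).\tag{5}$$

For $0\le t\le S_0=S_0(E)$, write
$$L-tE=(1-t/S_0)L+(t/S_0)(L-S_0E).$$
The last term is pseudoeffective, so $\varphi_E(t)\ge(1-t/S_0)^n$. Thus for $0<\tau\le 1$,
$$\frac{S_\tau(E)}{S_0(E)}\ge\int_0^1\min\{1,u^n/\tau\}\,du=1-\frac n{n+1}\tau^{1/n}\ge\frac1{1+n\tau^{1/n}}.$$
Consequently
$$\alpha\le\delta(\tau)\le(1+n\tau^{1/n})\,\alpha.\tag{6}$$

All $\delta_{k,m}$, and hence $\alpha$, are finite because $kL\not\sim0$. By (5), (6) and (F3), the function $\delta(\cdot)$ is finite, positive and continuous on $[0,1]$.

### Proof of Theorem 2

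For linearly independent $s_1,\dots,s_m\in H^0(X,kL)$, we have
$$\sum_i\operatorname{ord}_E(s_i)=\int_0^\infty\#\{i:\operatorname{ord}_E(s_i)\ge\lambda\}\,d\lambda\le\int_0^\infty\min\{m,h_E(k,\lambda)\}\,d\lambda.$$
Equality holds for the $m$ sections of highest order in a basis adapted to the filtration by $\operatorname{ord}_E$. Hence
$$kS_{k,m}(E)=\int_0^\infty\min\Big\{1,\frac{h_E(k,\lambda)}m\Big\}\,d\lambda.\tag{7}$$

Let $k>c$, and put $\tau=m/d_k$ and $\rho=\big(\frac{k+c}{k-c}\big)^n$. Divide the inequalities of Lemma 4 by $m=\tau d_k$. By (3) and the homogeneity of the volume,
$$\frac{h_E(k,\lambda)}m\le\frac\rho\tau\,\varphi_E\Big(\frac\lambda{k+c}\Big),\qquad\frac{h_E(k,\lambda-A(E))}m\ge\frac1{\rho\tau}\,\varphi_E\Big(\frac\lambda{k-c}\Big).$$

Take the minimum with $1$ and integrate over $\lambda\ge0$. By (7), the two left sides give $kS_{k,m}(E)$ and $kS_{k,m}(E)+A(E)$. Since $\rho\ge1$, we obtain
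$$\rho^{-1}\Big(1-\frac ck\Big)S_\tau(E)-\frac{A(E)}k\ \le\ S_{k,m}(E)\ \le\ \rho\Big(1+\frac ck\Big)S_\tau(E).\tag{8}$$

Both coefficients of $S_\tau(E)$ are $1+O(1/k)$, with constants depending only on $c$ and $n$. Also $S_\tau(E)\le A(E)/\alpha$ by (4). This proves the first estimate of Theorem 2 for $k>c$. For $k\le c$, it follows directly from (4) once $C\ge c/\alpha$.

Divide that estimate by $A(E)$ and take suprema over $E$. This gives
$$\Big|\frac1{\delta_{k,m}}-\frac1{\delta(m/d_k)}\Big|\le\frac Ck.$$
By (6), $\delta(m/d_k)\le(n+1)\alpha$. So for all large $k$ and all $m$, we have $\delta_{k,m}\le2(n+1)\alpha$, and therefore
$$|\delta_{k,m}-\delta(m/d_k)|\le\frac{2(n+1)^2\alpha^2C}k.$$
Enlarging the constant covers the finitely many remaining pairs $(k,m)$. ∎

### Proof of Theorem 1

*Part 1.* Convergence follows from Theorem 2 and the continuity of $\delta(\cdot)$. We have $\delta(0)=\alpha$ by (4). The choice $m_k=d_k$ shows that $\delta$ exists and equals $\delta(1)$.

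*Part 2.* Since $\delta(m/d_k)\ge\alpha>0$, Theorem 2 gives, after enlarging $C$,
$$(1-C/k)\,\delta(m/d_k)\le\delta_{k,m}\le(1+C/k)\,\delta(m/d_k).$$
Now apply (5) with $\sigma=m/d_k$. When $k\le C$, the lower bound is trivial.

*Part 3.* The lower bound follows from (4). The upper bound follows from Theorem 2 and (6).

*Part 4.* For $\delta_k$, take $m=d_k$ in Theorem 2. For $\alpha_k$, take $m=1$ in part 3 and note that $d_k^{-1/n}=O(1/k)$ by (3). ∎

## 5. Two remarks

**The error term in $d_k$.** The proof in [JRT, Lemma 5.2] uses the estimate $d_k=\operatorname{vol}(L)k^n/n!+O(k^{n-1})$ for big $L$. It refers to [LM, Theorem A], whose statement gives only the leading term. Inequality (3) proves the error term, so the argument here does not assume it.

**The rate is optimal.** This was already known from toric examples; see the discussion after [JRT, Theorem 1.2]. For another example, let $L$ have degree one on an elliptic curve. The sections of $kL$ vanish at a point $P$ to orders $0,1,\dots,k-2$ and one further order. That order is $k$ if $kP\sim kL$, and $k-1$ otherwise. Hence
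$$\delta_k=\frac{2k^2}{k^2-k+2}=2+\frac2k+O(k^{-2}).$$
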